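\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textbf{Frozen percolation and the online avoidance of monochromatic giants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random edges arrive one at a time on $n$ vertices, and each must immediately be given one of $r$ colours. The aim is to postpone the appearance of a monochromatic giant component. Bohman, Frieze, Krivelevich, Loh and Sudakov found the threshold for a player who sees every edge in advance, and located the online threshold to within $o(r)n$ edges. We show that the online threshold is strictly smaller for every $r\ge 2$, and that the difference is $e^{-\Theta(r)}n$ edges. For two colours, we raise the lower bound from $1.06n$ to $1.34n$. Our strategies freeze components so that the edges left over form a subcritical inhomogeneous random graph. We also give a negative answer to the online problem of Anastos and Bal for random regular graphs.
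\end{abstract}

\section{Introduction}

The \emph{online avoidance game} is played on the vertex set $[n]:=\{1,\ldots,n\}$ with a fixed number $r\ge 2$ of colours. It was introduced by Bohman, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS}, and runs as follows:
\begin{itemize}
\item edges $e_1,e_2,\ldots$ are drawn independently and uniformly from the pairs of vertices;
\item a \emph{strategy} gives $e_i$ a permanent colour before $e_{i+1}$ is revealed. It may use private randomness.
\end{itemize}
Let $\varphi_r$ be the supremum of those $\gamma$ for which some strategy colours the first $\gamma n$ edges so that whp all monochromatic components have $o(n)$ vertices. Here \emph{whp} means with probability tending to one as $n\to\infty$, with $r$ fixed.

Let $\psi_r$ be the corresponding \emph{offline} threshold, where all $\gamma n$ edges are seen before any is coloured. Then $\varphi_r\le\psi_r<r$, and $\psi_r$ is known exactly. The online bounds in \cite{BFKLS} are
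\begin{equation}\label{eq:known}
\varphi_r\ge(1-o(1))r\quad\text{as }r\to\infty,\qquad\qquad \varphi_2\ge 1.06,
\end{equation}
and we know of no later improvement. They leave open how much is lost by playing online: they allow $\psi_r-\varphi_r$ to be zero, and they allow it to tend to infinity. Our main theorem determines this loss up to the constant in the exponent.

\begin{theorem}\label{mainthm}
There are absolute constants $a,b>0$ for which the following hold.
\begin{enumerate}
\item[(i)] For all large $r$, some strategy colours the first $(r-e^{-ar})n$ edges so that whp every monochromatic component has $O(\log n)$ vertices.
\item[(ii)] For every $r\ge2$ and every strategy, whp the first $(\psi_r-e^{-br})n$ edges contain a monochromatic component with $\Omega(n)$ vertices.
\end{enumerate}
In particular $\varphi_r<\psi_r$ for all $r\ge 2$, and both $\psi_r-\varphi_r$ and $r-\varphi_r$ are $e^{-\Theta(r)}$.
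\end{theorem}

With two colours, where $\psi_2\approx1.794$, a very simple deterministic rule improves on \eqref{eq:known}.

\begin{theorem}\label{twothm}
Call a vertex \emph{frozen} if its red component has more than $K$ vertices. Colour an edge blue if both its ends are frozen, and red otherwise. If $K$ is a large enough constant, then after $1.34n$ edges, whp every monochromatic component has $O(\log n)$ vertices.
\end{theorem}

A random $2r$-regular graph can whp be $r$-coloured offline with all monochromatic components of size $o(n)$. Anastos and Bal \cite{AB} ask for an algorithm which achieves this online. There is none.

\begin{theorem}\label{regthm}
Let $r\ge2$, and reveal the edges of a uniform $2r$-regular graph on $[n]$ in uniformly random order. Every online $r$-colouring whp ends with a monochromatic component with $\Omega(n)$ vertices.
\end{theorem}

\subsection{Background}

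\subsubsection{The offline threshold}

We mostly work in continuous time. Each pair of vertices receives edges at rate $1/n$, and $G_n(t)$ is the multigraph at time $t$, which whp has $(t/2+o(1))n$ edges. A strategy can generate the arrival times for itself, so the game is unchanged. The probability that no pair is repeated among $O(n)$ edges is bounded away from zero, so our results also hold for edges drawn without replacement.

It is shown in \cite{BFKLS}, and independently by Sp\"ohel, Steger and Thomas \cite{SST}, that $\psi_r$ is the threshold for orienting the edges with all in-degrees at most $r$. It satisfies $\psi_r=r-\frac12(2/e+o(1))^r$. We need its description in terms of the \emph{$(r+1)$-core}, the largest simple subgraph with minimum degree at least $r+1$.

\begin{prop}[\cite{PSW,CSW,FR}]\label{coreprop}
Let $r\ge2$ and $t_r:=\min_{\mu>0}\mu/\Prob{\Po(\mu)\ge r}$. For $t>t_r$, whp the $(r+1)$-core of $G_n(t)$ has $(\Prob{\Po(\mu)\ge r+1}+o(1))n$ vertices, where $\mu$ is the largest solution of $\mu=t\,\Prob{\Po(\mu)\ge r}$. Furthermore $2\psi_r>t_r$, and at time $2\psi_r$ the vertex set $U$ of the core whp spans $r|U|+o(n)$ edges.
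\end{prop}

\subsubsection{Frozen percolation and inhomogeneous random graphs}

In frozen percolation, introduced by Aldous \cite{Aldous}, components are withdrawn from a growing graph when they become large. Mean-field versions were studied by R\'ath \cite{Rath} and, with a size threshold, by Merle and Normand \cite{MN}. In the variant of Theorem \ref{twothm}, frozen components may still absorb small ones, but never each other.

For us a \emph{kernel} is a symmetric non-negative $n\times n$ matrix $\kappa$. The \emph{inhomogeneous random graph} $G(n,\kappa)$ has independent $\Po(\kappa_{uv}/n)$ numbers of edges between distinct vertices $u,v$. As in the theory of Bollob\'as, Janson and Riordan \cite{BJR}, its behaviour is governed by the Perron root $\rho(\kappa/n)$.

Our starting point is an idea of Yeo \cite{Yeo}, developed for forest fires in \cite{CRY}. If one conditions on a record of the freezing, then the edges which had no influence on that record form exactly an inhomogeneous random graph. Its criticality can then be read from a Perron root. We use the following form of this idea.

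\begin{prop}\label{stableprop}
Let $X$ be a finite-state Markov process on $[0,T]$ with bounded, possibly time-dependent, rates. Suppose that an edge $e$ arriving at time $t$ is \emph{claimed} with probability $\chi_t(e,X_{t-})$, and that $X$ is driven by the claimed edges and by private clocks, but ignores unclaimed edges. Then, conditional on the path of $X$, the unclaimed edges form a Poisson process with intensity $(1-\chi_t(e,X_{t-}))/n$. In particular, their graph at time $T$ is distributed as $G(n,\kappa)$, where
$$\kappa_e=\int_0^T\big(1-\chi_t(e,X_{t-})\big)\dd t.$$
\end{prop}

\subsection{Discussion}

\subsubsection{Motivating the strategy}

A colour with no giant component is essentially a forest, so it holds at most $n+o(n)$ edges. To colour $(r-o(1))n$ edges, all $r$ forests must be nearly spanning. We cannot set aside even one colour for awkward edges, and we must join components while keeping their sizes comparable.

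We proceed in rounds. In each round, the components of each colour are gathered into stars of nearly equal size. We treat the size of a component as its type. The kernel between types is chosen so that the expected rate at which a colour wants a given pair of vertices \emph{does not depend on the pair}. The colours run independently, so their total demand is nearly constant, except with probability $e^{-\Omega(r)}$. They can therefore share the incoming edges, leaving a remainder with a very small kernel.

A fixed class of partitions is preserved by this procedure, so we can run $\Omega(r)$ rounds, and the components become exponentially large in $r$. An exponentially small proportion of edges cannot be placed. We add these to two of the colours by freezing, in such a way that what remains is subcritical.

\subsubsection{Relation to other work, and remaining questions}

The strategy of \cite{BFKLS} for large $r$ is based on orienting edges at random, so that most colours look like random mappings. Our first round is in the same spirit. Forming stars by tossing coins is the `random mate' device from parallel algorithms \cite{MR}, and exponential potentials are standard in load balancing \cite{PTW}.

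The limiting kernel in the proof of Theorem \ref{twothm} was found by Janson and Sorkin \cite{JS} for the edges rejected by Kruskal's algorithm. The integral which we evaluate there is the one behind Frieze's $\zeta(3)$ theorem \cite{Frieze}.

We do not find the exact value of any $\varphi_r$. In particular, $\varphi_2$ is only shown to lie in $[1.34,\psi_2)$. Our constant $a$ is very small, and we do not know whether $r-\varphi_r$ has the same exponential rate as $r-\psi_r$.

\subsection{Outline of paper}

Section \ref{stablesection} proves Proposition \ref{stableprop}. In Section \ref{freezesection} we prove Theorem \ref{twothm}, and show that a strategy can afford to misplace a few edges. Section \ref{mainsection} constructs the rounds and proves Theorem \ref{mainthm}(i). Theorems \ref{mainthm}(ii) and \ref{regthm} are proved in Section \ref{obstructionsection}. Four routine estimates are deferred to Section \ref{technicalsection}.

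\section{Proof of Proposition \ref{stableprop}}\label{stablesection}

Take two independent copies $\mathcal E,\mathcal E'$ of the edge process, and give every point an independent uniform mark in $[0,1]$. Construct $X$ from its private clocks and from $\mathcal E$, claiming those points whose mark is at most $\chi_t(e,X_{t-})$. Declare the unclaimed edges to be the points of $\mathcal E'$ whose mark exceeds $\chi_t(e,X_{t-})$.

Together, $X$ and the claimed and unclaimed edges have the same jump rates as in the statement, and hence the same law. In this construction $\mathcal E'$ is independent of $X$. So, given $X$, the unclaimed edges are the restriction of a Poisson process to a deterministic set, and they have the stated intensity.\qed

\section{Freezing as a colouring rule}\label{freezesection}

We use two lemmas, proved in Section \ref{technicalsection}. The first controls a colour in which large components are frozen, and the second controls the colour which receives the remainder.

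\begin{lemma}\label{yulelemma}
Fix $K,T<\infty$. Build a subgraph of $G_n(T)$ online, in such a way that each added edge has an end whose current component in the subgraph has at most $K$ vertices. Then whp all its components have $O(\log n)$ vertices.
\end{lemma}

\begin{lemma}\label{subcritlemma}
Fix $L<\infty$ and $\lambda<1$. Uniformly over kernels with entries at most $L$ and $\rho(\kappa/n)\le\lambda$, whp all components of $G(n,\kappa)$ have $O(\log n)$ vertices.
\end{lemma}

\subsection{Proof of Theorem \ref{twothm}}

We run the rule until a time $T$ slightly larger than $2.68$, by which whp $1.34n$ edges have arrived. Lemma \ref{yulelemma} applies to the red graph.

Let $\tau_v$ be the time at which $v$ freezes. Apply Proposition \ref{stableprop}, with $X$ the partition into red components. Given $X$, the blue graph is distributed as $G(n,\kappa)$, where
$$\kappa_{uv}=\big(T-\max(\tau_u,\tau_v)\big)_+.$$
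Write $F_n(t)$ for the proportion of vertices frozen by time $t$. Bounding the Perron root by the Hilbert--Schmidt norm gives
\begin{equation}\label{eq:HS}
\rho(\kappa/n)^2\le\frac1{n^2}\sum_{u,v}\kappa_{uv}^2=2\int_0^T(T-t)F_n(t)^2\dd t.
\end{equation}

No blue edge meets a red component with at most $K$ vertices. So $v$ is frozen at time $t$ exactly when its component in $G_n(t)$ has more than $K$ vertices. Hence $F_n(t)$ converges in probability to the probability that a Galton--Watson tree with $\Po(t)$ offspring has more than $K$ vertices. As $K\to\infty$, this decreases to the survival probability $\theta(t)$. By \eqref{eq:HS} and Lemma \ref{subcritlemma}, it is enough to show that
$$I(T):=2\int_0^T(T-t)\theta(t)^2\dd t<1.$$

The limiting number of components per vertex in $G_n(t)$ has the two classical expressions
$$\nu(t)=\sum_{j\ge1}\frac{j^{j-2}}{j!}t^{j-1}e^{-jt}=1-\frac12\int_0^t\big(1-\theta(y)^2\big)\dd y.$$
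The first counts tree components, and the second counts edges which join different components. The first gives $\nu(t)\ge e^{-t}$ and $\int_0^\infty\nu=\sum_j j^{-3}=\zeta(3)$. The second then gives
$$I(T)=T^2-4T+4\int_0^T\nu(t)\dd t\le T^2-4T+4\zeta(3)-4e^{-T}.$$
At $T=2.68$ the right-hand side is less than $-3.5376+4.8083-0.2742<1$. By continuity it is less than one for slightly larger $T$.\qed

\subsection{Schemes with few errors}

For many colours, it is convenient to keep idealised partitions in place of the true components.

\begin{definition}
A \emph{scheme} is an online procedure which maintains, for each colour $c$, a partition of $[n]$ into \emph{$c$-blocks}. The partitions start as singletons, and change only by merging two blocks, one merge at a time. An arriving edge may \emph{pay} for one merge, which must join the two $c$-blocks containing its ends, for some $c$. An edge which pays for nothing is \emph{discarded}. Unpaid merges are also allowed. An \emph{error} is a discarded edge or an unpaid merge.
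\end{definition}

\begin{prop}\label{repairprop}
Let $K,T\ge1$ and $2\epsilon K^3T<1$. Suppose that a scheme stops by time $T$, never makes a block with more than $K$ vertices, and whp discards at most $\epsilon n$ edges. Then some strategy colours every edge seen by the scheme so that whp all monochromatic components have $O(\log n)$ vertices.
\end{prop}

\begin{proof}
Call a $1$-block \emph{frozen} if it contains an end of a discarded edge, and let $H$ be the current union of the frozen blocks. This set increases with time, and whp $|H|\le2\epsilon Kn$ throughout. We run the scheme unchanged, and colour each edge by the first rule which applies:
\begin{itemize}
\item an edge with both ends already in $H$ gets colour $2$;
\item a discarded edge gets colour $1$;
\item an edge which pays for a merge of $c$-blocks gets colour $c$.
\end{itemize}
For $c\ge3$, each component of colour $c$ lies inside a block.

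Suppose $u\notin H$. A path of colour $1$ from $u$ stays in the $1$-block of $u$ until it uses a discarded edge, and this block meets no discarded edge. So the component of $u$ in colour $1$ has at most $K$ vertices. Every edge of colour $1$ has an end outside $H$ when it arrives, so Lemma \ref{yulelemma} deals with this colour.

For colour $2$, let $W$ be the current union of the $2$-blocks which meet $H$. Vertices enter $W$ a whole $2$-block at a time. We assign each entering block permanently to a \emph{group}:
\begin{itemize}
\item if one of its vertices has just joined $H$, it starts a new group;
\item if it enters by a merge paid for by $uv$, with $v\in W$, it joins the group of $v$;
\item if it enters by an unpaid merge, it joins any group contained in the other block.
\end{itemize}
Each group lies inside a $2$-block, so has at most $K$ vertices. There are at most $|H|$ groups.

Call an edge a \emph{link} if both ends are in $W$ just before it arrives. An edge of colour $2$ which is not a link pays for a merge of $2$-blocks. So it ends up either inside one group, or inside a block disjoint from $W$. It therefore suffices to bound the components of the graph formed by the links between groups.

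Number the groups in order of creation. Whatever the past, links between two given groups arrive at rate at most $K^2/n$. So the links among the first $\lfloor2\epsilon Kn\rfloor$ groups can be embedded in independent Poisson processes of this rate. The dominating graph has Perron root at most $2\epsilon K^3T<1$, and Lemma \ref{subcritlemma} applies.
\end{proof}

\section{Proof of Theorem \ref{mainthm}(i)}\label{mainsection}

\begin{definition}
For $s\ge1$, a partition of $[n]$ is \emph{$s$-regular} if every block has size in $[s,5s]$, and the mean block size is at most $6s/5$.
\end{definition}

\begin{prop}\label{roundprop}
There are absolute constants $A\ge10$ and $a_0,r_0>0$ with the following property. Fix $r\ge r_0$ and $s\ge1$, and let $s':=0.9As$. From any $r$ partitions which are $s$-regular, a scheme can run for time at most $2.5r/s$, making no block larger than $5s'$, so that whp
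\begin{itemize}
\item all $r$ partitions become $s'$-regular;
\item there are at most $e^{-a_0r}n$ errors.
\end{itemize}
The convergence is uniform over the initial partitions.
\end{prop}

Nothing is assumed about how the $r$ partitions are related to each other, so these \emph{rounds} can be iterated.

\begin{proof}[Proof of Theorem \ref{mainthm}(i)]
The partition into singletons is $1$-regular. Run $J:=\lfloor a_0r/(4\log A)\rfloor$ rounds, stopping if regularity ever fails. This takes time at most $3r$. Blocks have size at most $K:=5(0.9A)^J\le5e^{a_0r/4}$, and whp there are at most $\epsilon n$ errors, where $\epsilon:=Je^{-a_0r}$. For large $r$ we have $6r\epsilon K^3<1$, so Proposition \ref{repairprop} applies.

Whp each partition finishes with at most $(0.9A)^{-J}n$ blocks. The number of paid merges, and hence the number of edges coloured, is then at least
$$\big(r-r(0.9A)^{-J}-\epsilon\big)n\ge(r-e^{-ar})n,$$
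for a suitable absolute constant $a>0$ and all large $r$.
\end{proof}

\subsubsection*{Outline of argument}

A round has two stages. In the first, the colours independently gather most of their blocks into stars of size close to $As$. In the second, which is much shorter, the remaining small blocks are absorbed. In both stages, edges which are not needed are used to join large blocks in pairs.

We take $A$ to be a large absolute constant, and set $\eta:=A^{-7}$. Next we take $r$ large in terms of $A$, and finally we let $n\to\infty$. Constants in $O(1/A)$ and $O(A^{-2})$ are absolute. Constants in $e^{-\Omega(r)}$ may depend on $A$, but never on $s$.

At any time only $O(n)$ pairs of vertices share a block in some colour. Such pairs contribute $O(1)$ errors in expectation, and we leave them out of the estimates.

\subsection{A kernel with constant demand}

Fix one colour $c$, whose $s$-regular partition has $N$ blocks of mean size $m=n/N$. The \emph{type} of a block $B$ is $x_B:=|B|/m\in[5/6,5]$, and the mean type is one. Define
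$$w_0(B,D):=x_Bx_D+x_D-x_B,\qquad g_D:=\frac1N\sum_Bx_Bw_0(B,D),\qquad p_D:=\frac{m\,g_D}{As}.$$
Regularity gives $1/x_D-1/x_B\le\frac65\cdot\frac45=\frac{24}{25}$, so $w_0\ge x_Bx_D/25$. Thus $w_0$ and $g$ take values in $[1/36,30]$, and
\begin{equation}\label{eq:pbounds}
\frac1{36A}\le p_D\le\frac{36}A,\qquad\qquad\sum_Dp_D=\frac n{As}.
\end{equation}
The identity holds because $\frac1N\sum_Dw_0(B,D)=1$ for every $B$.

Let $q_B:=1-p_B$, let $\bar q$ be the mean of $q$ over blocks, and set
$$w(B,D):=\bar q\,x_Bx_D+q_Bx_D-q_Dx_B.$$
Then $w=(1+O(1/A))w_0>0$, and we have the two exact identities
\begin{equation}\label{eq:identities}
\frac1N\sum_Dw(B,D)=q_B,\qquad\qquad w(B,D)+w(D,B)=2\bar q\,x_Bx_D.
\end{equation}

\begin{definition}
The \emph{star process} $X_c$ runs for times $z\in[0,1-\eta]$, as follows.
\begin{itemize}
\item Each block $D$ is independently declared a \emph{root} with probability $p_D$. The \emph{star} of a root $D$ initially consists of $D$ alone.
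\item Each non-root $B$ makes at most one \emph{proposal}. Until it has done so, it proposes to each root $D$ at rate
$$\frac{w(B,D)}{Nq_Bp_D(1-z)}.$$
The proposal is made along a uniformly chosen pair in $B\times D$.
\item The proposal \emph{succeeds}, and $B$ joins the star of $D$, if this leaves the star with at most $1.02As$ vertices.
\end{itemize}
Let $\omega_c(e,z)/n$ be the current rate of successful proposals along the pair $e$. We call $\omega_c$ the \emph{demand} of colour $c$.
\end{definition}

\begin{lemma}\label{starlemma}
Let $\kappa_c:=2\bar q/m\in[1/s,2/s]$. The following hold for large $n$.
\begin{enumerate}
\item[(a)] We have $0\le\omega_c\le A^9/s$. If the ends of $e$ start in different blocks, then $|\E{\omega_c(e,z)}-\kappa_c|\le\eta\kappa_c$ for all $z$.
\item[(b)] With probability at least $1-2\eta$, a given vertex finishes in a star of size at least $s'$.
\end{enumerate}
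\end{lemma}

\begin{proof}
By \eqref{eq:identities} and Hoeffding's inequality, whp the roots satisfy, simultaneously for all $B$ and $D$,
$$R_B:=\sum_{D'\text{ root}}\frac{w(B,D')}{Nq_Bp_{D'}}=1+o(1),\qquad\sum_{B'\text{ non-root}}\frac{|B'|\,w(B',D)}{Nq_{B'}p_D}=(1+O(1/A))As.$$
This remains true if we prescribe the status of two blocks. Condition on such a set of roots.

Different non-roots now propose independently. A non-root $B$ has not proposed by time $z$ with probability $(1-z)^{R_B}$, and it proposes to $D$ at some time with probability
$$\frac{w(B,D)}{Nq_Bp_D}\cdot\frac{1-\eta^{R_B}}{R_B}.$$
Fix a root $D$ and any block $B$. Let $Y$ be the total size of the blocks other than $B$ which propose to $D$. It is a sum of independent terms in $[0,5s]$, with mean $(1+O(1/A))As$, and it is independent of the behaviour of $B$. By Chernoff's bound,
\begin{equation}\label{eq:Y}
\Prob{|Y-As|>0.01As}\le e^{-\Omega(A)}\le\eta/2.
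\end{equation}
Outside this event, all proposals to $D$ succeed, since $10s\le0.01As$, and the star of $D$ reaches size at least $s'$. A non-root fails to propose with probability $\eta+o(1)$. This proves (b).

The upper bound in (a) follows from \eqref{eq:pbounds} and $1-z\ge A^{-7}$. Now let $e\in B\times D$. The probability that $D$ is a root, and $B$ is a non-root which has not proposed by time $z$, is $(1+o(1))q_Bp_D(1-z)$. So, by \eqref{eq:identities}, the expected rate of all proposals along $e$, in either direction, is
$$(1+o(1))\frac{w(B,D)+w(D,B)}{N|B||D|}=(1+o(1))\frac{2\bar q}{Nm^2}=(1+o(1))\frac{\kappa_c}n.$$
By \eqref{eq:Y}, unsuccessful proposals account for a proportion at most $\eta/2+o(1)$ of this.
\end{proof}

\subsection{Placing spare edges}

Suppose that each colour has a family of \emph{ports}. These are vertex sets of size at most $S$, each of which may be used once, and the unused ports of a colour lie in distinct blocks. For a pair $e$, let $\mathcal C(e)$ be the current set of colours in which the ends of $e$ lie in two different unused ports.

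For $\beta\in(0,1)$, the \emph{$\beta$-rule} treats a \emph{spare} edge $e$ as follows. If $|\mathcal C(e)|<\beta r$, the edge is discarded. Otherwise we choose a uniform colour from $\mathcal C(e)$. The edge pays for the merge in that colour, and the two ports become used.

\begin{lemma}\label{sparelemma}
Suppose that, for a period of length $\ell$, spare edges arrive along each pair at rate at most $\lambda/n$. Ports may also be used by other events, each affecting one colour. Suppose that these use the ports containing any given vertex at total rate at most $S\lambda$. If $S\lambda\ell\le\beta^2r/8$, then
\begin{enumerate}
\item[(a)] a pair which starts with $|\mathcal C(e)|\ge2\beta r$ keeps $|\mathcal C(e)|\ge\beta r$ with probability at least $1-e^{-\beta r/6}$;
\item[(b)] whp each colour receives at most $n\lambda\ell/(\beta r)$ spare edges.
\end{enumerate}
\end{lemma}

\begin{proof}
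A given colour receives spare edges along a given pair at rate at most $\lambda/(\beta rn)$, which gives (b). It also shows that spare edges use a given port at rate at most $S\lambda/(\beta r)$. At most $2r$ ports meet $e$. So $|\mathcal C(e)|$ decreases, in steps of one, at rate at most $2S\lambda/\beta+2S\lambda\le4S\lambda/\beta$. Its total decrease is dominated by $\Po(\beta r/2)$, and Chernoff's bound gives (a).
\end{proof}

\subsection{The first stage}

Write
$$\omega:=\sum_c\omega_c,\qquad\bar\kappa:=\sum_c\kappa_c\in[r/s,2r/s],\qquad\Lambda:=(1+2\eta)\bar\kappa.$$
The first stage lasts for time $(1-\eta)\Lambda$. We write elapsed time as $\Lambda z$, so that on the scale of $z$, edges arrive along each pair at rate $\Lambda/n$. We run the $r$ star processes together, merging blocks whenever a proposal succeeds:
\begin{itemize}
\item an arriving edge $e$ is claimed by at most one colour, and by colour $c$ with probability $\omega_c(e,z)/\max(\Lambda,\omega(e,z))$. It then pays for a successful proposal along $e$;
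\item private clocks produce unpaid successful proposals along $e$ in colour $c$ at rate $\frac1n\omega_c(1-\Lambda/\omega)_+$;
\item private clocks produce the unsuccessful proposals, at their prescribed rates.
\end{itemize}
The first two rates add to $\omega_c/n$. So each $X_c$ jumps at its prescribed rates whatever the others are doing, and no two jump together. With independent choices of roots, $X_1,\ldots,X_r$ are therefore \emph{independent} star processes.

By Lemma \ref{starlemma}(a) and Hoeffding's inequality, for each $e$ and $z$,
\begin{equation}\label{eq:demand}
\Prob{0\le\Lambda-\omega(e,z)\le4\eta\bar\kappa}\ge1-2\exp\left(-2\eta^2A^{-18}r\right).
\end{equation}

By Proposition \ref{stableprop}, given the star processes, unclaimed edges arrive as a Poisson process with intensity $(\Lambda-\omega)_+/n$. We discard an unclaimed edge if $\Lambda-\omega>4\eta\bar\kappa$ when it arrives. The others are spare, and we apply the $\beta$-rule to them, with $\beta=A^{-3}$ and with the roots as ports. The star processes ignore the resulting merges.

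We may take $S=5s$, $\lambda=8\eta r/s$ and $\ell=1$ in Lemma \ref{sparelemma}, because $40\eta\le\beta^2/8$. By \eqref{eq:pbounds}, each colour independently starts in $\mathcal C(e)$ with probability at least $(36A)^{-2}\ge4\beta$. Hence, with probability $1-e^{-\Omega(r)}$, we have $|\mathcal C(e)|\ge\beta r$ throughout the stage.

An error can occur along $e$ only when this inequality or the event in \eqref{eq:demand} fails. Its rate is then at most $(\Lambda+A^9r/s)/n$. Summing over pairs, the expected number of errors in the first stage is at most $e^{-\Omega(r)}n$.

At the end of the stage, each block is an original block, a star, or a union of two stars. So its size lies in $[s,2.04As]$. By Lemma \ref{sparelemma}(b), whp each colour has at most $8A^{-4}n/s$ unions of two stars.

\subsection{The second stage}

Call a block \emph{small} if it has fewer than $s'$ vertices. All the other blocks present at the start of this stage become unused ports. Let $k(v)$ be the current number of colours in which $v$ lies in a small block.

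The stage lasts for time $\ell:=r/(A^2s)$, on the original time scale. Each arriving edge is given a uniform orientation $(u,v)$. If $k(u)\ge1$, we pick uniformly one of the $k(u)$ colours in which the block of $u$ is small. If $v$ lies in an unused port of that colour, then the edge pays for the merge, and the port becomes used. Every other edge is spare, and is treated by the $\frac14$-rule.

We need one concentration estimate, proved in Section \ref{technicalsection}.

\begin{lemma}\label{variancelemma}
For fixed $A,r,s$, the following have variance $O(n)$, uniformly over the initial partitions: the number of errors in the two stages; the number of vertices in small $c$-blocks after the first stage; and the number of small blocks after the second stage.
\end{lemma}

\subsubsection{Discarded edges}

Let $\pi_c(u)$ be the current probability that $u$ picks colour $c$, so that $\sum_c\pi_c(u)\le1$. Take $S=3As$. Small blocks use the ports containing a given vertex at total rate at most
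$$\sum_c\frac S{2n}\sum_u\pi_c(u)\le\frac S2.$$
So Lemma \ref{sparelemma} applies with $\lambda=1$ and $\beta=1/4$, as $S\ell=3r/A\le r/128$.

By Lemma \ref{starlemma}(b) and independence of the star processes, the initial value of $k(v)$ is dominated by $\mathrm{Bin}(r,2\eta)$. Thus a pair starts with $|\mathcal C(e)|\ge r/2$ with probability $1-e^{-\Omega(r)}$. By Lemma \ref{sparelemma}(a), the expected number of edges discarded in this stage is at most $e^{-\Omega(r)}n$.

\subsubsection{Absorbing the small blocks}

By Lemmas \ref{starlemma}(b) and \ref{variancelemma}, whp the small blocks of each colour cover at most $3\eta n$ vertices, so there are at most $3\eta n/s$ of them. By Lemma \ref{sparelemma}(b), whp each colour receives at most $4A^{-2}n/s$ spare edges. It follows that whp the unused ports of each colour cover $(1-O(1/A))n$ vertices throughout. Let $\tau$ be the first time at which, in some colour, they cover fewer than $n/2$.

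Consider the potential
$$V:=\sum_{v\in[n]}\big(2^{k(v)}-1\big),$$
which is at least the total number of small blocks. Before $\tau$, a small block $B$ is absorbed at rate at least $\frac14\sum_{u\in B}1/k(u)$, and its absorption reduces $V$ by $\sum_{v\in B}2^{k(v)-1}$. The two summands are oppositely ordered, so Chebyshev's sum inequality gives
$$\Big(\sum_{u\in B}\frac1{k(u)}\Big)\Big(\sum_{v\in B}2^{k(v)-1}\Big)\ge|B|\sum_{v\in B}\frac{2^{k(v)-1}}{k(v)}.$$
Now $|B|\ge s$, and $v$ lies in exactly $k(v)$ small blocks. Summing over small blocks of all colours, the drift of $V$ before $\tau$ is at most
$$-\frac s4\sum_{v:\,k(v)\ge1}2^{k(v)-1}\le-\frac s8V.$$
Initially $\E{V}\le(1+2\eta)^rn$. Since $V\le2^rn$ and $\Prob{\tau\le\ell}=o(1)$, at the end of the stage we have
\begin{equation}\label{eq:V}
\E{V}\le n\exp\left(2\eta r-\frac r{8A^2}\right)+o(n)\le e^{-\Omega(r)}n.
\end{equation}

\subsection{Proof of Proposition \ref{roundprop}}

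We run the two stages, which take time at most $\Lambda+\ell\le2.5r/s$. We then merge each remaining small block, unpaid, with a different unused port of its colour. Whp there are at least $n/(6As)$ unused ports in each colour, which is enough. If there are too few, we stop.

By \eqref{eq:V} and the estimates for the two stages, the expected number of errors is at most $e^{-\Omega(r)}n$. By Lemma \ref{variancelemma} and Chebyshev's inequality, whp it is at most $e^{-a_0r}n$, for some $a_0=a_0(A)>0$ and all $r\ge r_0(A)$.

Each final block is a port of the second stage, merged with at most one other port or small block. So its size lies in $[s',4.08As]\subseteq[s',5s']$.

By \eqref{eq:pbounds}, each colour whp has $(1+o(1))n/(As)$ stars. Apart from successful proposals, it has undergone only $O(A^{-2})n/s$ merges. So it finishes with at least $(1-O(1/A))n/(As)$ blocks, and their mean size is at most $1.08As=6s'/5$. Thus every partition is $s'$-regular.\qed

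\section{Obstructions to online colouring}\label{obstructionsection}

The \emph{excess} of a graph is its number of edges minus its number of vertices. We find giant components using the following standard fact, proved in Section \ref{technicalsection}.

\begin{lemma}\label{excesslemma}
Let $G$ be $G_n(T)$, or the $2r$-regular configuration model. For every $\epsilon>0$ there is $\delta>0$ such that whp every subgraph of $G$ with excess at least $\epsilon n$ has a component with at least $\delta n$ vertices.
\end{lemma}

\subsection{Proof of Theorem \ref{mainthm}(ii)}

Call a vertex \emph{spoilt} if it has degree at most $r$ and meets two edges of the same colour. We show that spoilt vertices cannot be avoided, and that the core has no room for them.

In this proof, \emph{many} means at least $e^{-Cr}n$, for an absolute constant $C$ which may increase from step to step. The counts below are conditional on the past, and we may assume that the current maximum degree is $O(\log n)$. Each count then changes by $O(\log n)$ when the new edges along one pair are resampled. By the Efron--Stein inequality \cite{BLM}, it is whp within $o(n)$ of its mean.

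\subsubsection{Many vertices are spoilt}

Consider time $r/4$, and call a vertex \emph{light} if its degree is at most $r-1$. By local convergence to the Poisson Galton--Watson tree, whp many vertices have degree $r-1$, and many have degree $r$ with all their neighbours light. Here we use $\Prob{\Po(r/4)\le r-2}\ge1/2$.

If half of either family is spoilt, then many vertices are spoilt. Suppose not. From the first family we obtain a colour $c$, and a set $X$ of many vertices of degree $r-1$ which see every colour except $c$. Each unspoilt vertex of the second family has an edge of colour $c$ to a light vertex. So there is a set $Y$ of many light vertices which see $c$, and $Y$ is disjoint from $X$.

During $(r/4,r/2]$, whp many edges arrive between $X$ and $Y$ which are the only new edges at both their ends. Their expected number is $(1+o(1))|X||Y|\frac r{4n}e^{-r/2}$. Such an edge spoils its end in $Y$ if it gets colour $c$, and spoils its end in $X$ otherwise.

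So whp many vertices are spoilt at time $r/4$ or at time $r/2$. At the first such time, choose for each spoilt vertex $v$ two edges $vv'$ and $vv''$ of the same colour.

\subsubsection{Attaching spoilt vertices to the core}

Set $t^*:=2\psi_r<2r$. By Proposition \ref{coreprop}, we can choose $t_0\in(r,t^*)$ so that whp the $(r+1)$-core $U_0$ at time $t_0$ satisfies
$$(t^*-t_0)|U_0|/n\ge c_0r,$$
for an absolute constant $c_0>0$. Indeed, $t_0=3r/2$ works for large $r$. For each of the finitely many other $r$, any $t_0\in(t_r,t^*)$ works, since $t_r\ge r$ by Markov's inequality.

Whp many of the spoilt vertices receive no further edge before $t_0$. Call such a vertex $v$ \emph{trapped} if, during $(t_0,t^*]$, it receives no edge, while each of $v'$ and $v''$ is joined to at least $r+1$ vertices of $U_0\setminus\{v,v',v''\}$. Given the past at time $t_0$, this has probability at least
$$e^{-2r}\,\Prob{\Po(c_0r)\ge r+1}^2-o(1)\ge e^{-Cr}.$$
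So whp at least $\alpha n$ vertices are trapped, where $\alpha=e^{-Cr}$. Let $U$ be the vertex set of the $(r+1)$-core at time $t^*$. If $v$ is trapped, then $v\notin U$ and $v',v''\in U$.

Now consider the colouring at time $t^*-\alpha$, which is later than $r/2$. For each colour $c$, let $G_c$ consist of $U$ with its edges of colour $c$, together with the trapped vertices whose chosen edges have colour $c$, and those edges.

Whp only $(\alpha/2+o(1))n$ edges arrive during $(t^*-\alpha,t^*]$. So, by Proposition \ref{coreprop}, $U$ already spans at least $r|U|-(\alpha/2+o(1))n$ edges. Each trapped vertex adds one to the excess of one graph $G_c$. The excesses of $G_1,\ldots,G_r$ therefore sum to at least $(\alpha/2-o(1))n$. By Lemma \ref{excesslemma}, one of these graphs has a component with $\Omega(n)$ vertices. Whp fewer than $(\psi_r-\alpha/3)n$ edges have arrived at this time, which proves the result.\qed

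\subsection{Proof of Theorem \ref{regthm}}

The configuration model is simple with probability bounded away from zero, so we may work with it. We reveal it by listing the $2rn$ half-edges in uniformly random order and pairing consecutive ones. We use at most $4r$ \emph{batches} of $\lfloor n/5\rfloor$ edges, so at least a fifth of the half-edges remain unrevealed throughout.

For $j=1,2$, we maintain a set $X_j$ of $\Omega(n)$ vertices, all with the same revealed degree $d_j$, none of which meets an edge of colour $j$. Initially $d_1=d_2=0$.

Suppose $d_1,d_2<2r$, and shrink the sets so that they are disjoint. In the next batch, whp $\Omega(n)$ vertices of each set are untouched, and $\Omega(n)$ edges between $X_1$ and $X_2$ are the only new edges at both their ends. Indeed, these counts have linear means, and change by $O(1)$ under a transposition of the list, so Azuma's inequality applies.

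For some $j\in\{1,2\}$, at least half of these edges avoid colour $j$. Replace $X_j$ by the ends of those edges in $X_j$, and replace the other set by its untouched part. This increases $d_1+d_2$ by one.

So after at most $4r$ batches, some $d_j$ equals $2r$. Then $\Omega(n)$ vertices never meet colour $j$. At the end of the process, delete the isolated vertices from each colour class. There are $rn$ edges in all, so the excesses of the classes sum to $\Omega(n)$. Lemma \ref{excesslemma} completes the proof.\qed

\section{Proofs of technical lemmas}\label{technicalsection}

\subsection{Component sizes}

\begin{proof}[Proof of Lemma \ref{yulelemma}]
Call a component large if it has more than $K$ vertices. Two large components never merge. Each is born, with at most $2K$ vertices, when two other components merge, and there are at most $n$ births.

After growing $j$ times, a large component has at most $K(j+2)$ vertices, so it next grows at rate at most $K(j+2)$. Given the past at its birth, its final value of $j+2$ is therefore dominated by a Yule process of rate $K$, started from two individuals and run for time $T$. This is a sum of two geometric variables with mean $e^{KT}$. A union bound over the births finishes the proof.
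\end{proof}

\begin{proof}[Proof of Lemma \ref{subcritlemma}]
Let $M:=\kappa/n$ and $h:=\sum_{j\ge0}M^j\mathbf 1$, so that $Mh=h-\mathbf 1$. For $j\ge1$, Cauchy--Schwarz gives $(M^j\mathbf 1)_v\le L\lambda^{j-1}$. Hence $1\le h_v\le C:=1+L/(1-\lambda)$.

The component of $v$ is dominated by the multitype Poisson branching process with mean matrix $M$, started from type $v$. Put $\epsilon:=C^{-2}$. Let $f^{(j)}_v:=\E{e^{\epsilon Z_j/2}}$, where $Z_j$ is the total size of the first $j$ generations. Then $f^{(0)}=\mathbf 1$, and
$$f^{(j+1)}_v=\exp\left(\epsilon/2+\big[M(f^{(j)}-\mathbf 1)\big]_v\right).$$
If $f^{(j)}\le\mathbf 1+\epsilon h$, then
$$\log f^{(j+1)}_v\le\epsilon h_v-\epsilon/2\le\epsilon h_v-(\epsilon h_v)^2/2\le\log(1+\epsilon h_v).$$
By induction, the total progeny has a uniformly bounded exponential moment. The result follows from a union bound over $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{excesslemma}]
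In both models, a given set of $k\le\delta n$ vertices spans at least $(1+\epsilon)k$ edges with probability at most $(Ck/n)^{(1+\epsilon)k}$, where $C$ depends only on $T$ or $r$. The expected number of such sets is at most
$$\sum_{1\le k\le\delta n}\left(eC^{1+\epsilon}(k/n)^\epsilon\right)^k,$$
which is $o(1)$ for small $\delta$. A subgraph with excess at least $\epsilon n$ has a component with $k$ vertices and at least $(1+\epsilon)k$ edges, for some $k$. So whp $k>\delta n$.
\end{proof}

\subsection{Proof of Lemma \ref{variancelemma}}

Fix the initial partitions, and with them all the quantities $w$, $p$ and $\kappa_c$. Constants may now depend on $A$, $r$ and $s$.

The two stages can be generated from independent inputs. These are the $O(n)$ coins which choose the roots and, for each pair of vertices, a Poisson process of marked points with rate $O(1/n)$. The points supply the edges, the private clocks and all other random choices.

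Define the \emph{record} of a vertex to be the list of its $r$ current blocks with their internal structure: the original blocks they contain, which of these are roots, which have proposed, the stars, and which ports are used. The effect of a point on the pair $uv$ is determined by its time, its mark, and the records of $u$ and $v$. It alters only blocks containing $u$ or $v$, and these have $O(1)$ vertices. Whether a block is small or a port in the second stage is also determined by the record.

Resample one input, and run the two versions together. Call a vertex \emph{infected} once its two records have differed. A point common to both versions, with neither end infected, acts identically in both and infects nobody. Any other point infects $O(1)$ vertices, and changes the difference between the error counts by $O(1)$. The other counts in the lemma differ by at most a constant times the number of infected vertices.

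Points meet each vertex at rate $O(1)$. So the total discrepancy is dominated by a constant multiple of a Yule process of bounded rate, run for bounded time. For a coin, this process starts from $O(1)$ individuals. For a pair, it starts from $O(j)$ individuals, where $j$ is the total number of points in the two versions of that input.

The mean square change in each count is therefore $O(1)$ for a coin, and $O(\E{j^2})=O(1/n)$ for a pair. Summing over inputs, the Efron--Stein inequality gives variance $O(n)$.\qed

\end{document}
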